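\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hopf}[1]{\mathbf{Hopf}_{#1,coc}}
\newcommand{\Coalg}[1]{\mathbf{Coalg}_{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Cocommutative Hopf algebras over a commutative ring]{Exactness properties of the category of cocommutative Hopf algebras over a commutative ring}
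\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative rings $R$ for which the category of cocommutative Hopf $R$-algebras is semi-abelian, and those for which it is homological. The first property was known to hold when $R$ is von Neumann regular, and we show that it holds for no other ring. The second holds if and only if each localization of $R$ at a maximal ideal is either a field or the ring of dual numbers over a field of characteristic zero. Over all these rings the connected Hopf algebras form the torsion part of a torsion theory, which is hereditary exactly when the category is semi-abelian.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, the Hopf algebras that are both commutative and cocommutative form an abelian category, by a theorem of M.~Takeuchi \cite{Takeuchi}. M.~Gran, G.~Kadjo and J.~Vercruysse \cite{GKV} found a non-commutative analogue: for a field $K$ of characteristic zero, the category $\Hopf{K}$ of cocommutative Hopf $K$-algebras is semi-abelian. They first showed it to be homological, then described a hereditary torsion theory in it, and finally proved Barr-exactness. The restriction on the characteristic was removed by M.~Gran, F.~Sterck and J.~Vercruysse \cite{GSV}. More recently, A.~Sciandra and Z.~Zuo \cite{SZ} treated cocommutative Hopf monoids in abelian symmetric monoidal categories satisfying faithful (co)flatness conditions, and D.~Forsman \cite{ForsmanUlmer} proved that $\Hopf{R}$ is exact for every commutative von Neumann regular ring $R$. This last result is the closest to ours. All these theorems give sufficient conditions, and in all of them the tensor product is an exact functor.

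In this article $R$ is an arbitrary commutative ring, no flatness is assumed, and we obtain necessary and sufficient conditions for each of the two exactness properties studied in \cite{GKV}.
\begin{itemize}
\item \emph{The category $\Hopf{R}$ is homological if and only if, for every maximal ideal $\m$, the ring $R_\m$ is a field or is isomorphic to $k[t]/(t^2)$ for a field $k$ of characteristic zero} (Theorem \ref{homological}).
\item \emph{The category $\Hopf{R}$ is semi-abelian if and only if every $R_\m$ is a field, that is, if and only if $R$ is von Neumann regular.} The same condition characterizes the rings over which Takeuchi's theorem holds (Theorem \ref{semiabelian}).
\end{itemize}
The ``if'' part of the second statement is Forsman's theorem. Most of our work goes into the first statement. It shows that the homological property survives over certain rings whose tensor product is not exact, and that it does so very narrowly: $\Hopf{R}$ is homological for $R=\QQ[t]/(t^2)$, but not for
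\[
\ZZ,\quad \QQ[t],\quad \ZZ/p^2,\quad \mathbb F_p[t]/(t^2),\quad \QQ[t]/(t^3),\quad \QQ[s,t]/(s,t)^2 .
\]
We also extend the torsion theory of \cite{GKV} to every ring over which the category is homological, and prove that it is hereditary only in the semi-abelian case (Theorem \ref{torsion}).

For the dual numbers we follow the idea of \cite{GKV} of testing regular epimorphisms on group-like and on primitive elements. A third invariant is now needed, namely the group of those group-like elements $g$ for which $t(g-1)=0$. The passage from the local rings $R_\m$ to $R$ is an argument with stalks in the style of R.~S.~Pierce \cite{Pierce}; a local-to-global approach to the dual problem over von Neumann regular rings was proposed in \cite{ForsmanAffine}. All other rings are excluded by four explicit pullbacks.

\section{Preliminaries}

\subsection{Semi-abelian categories}

A finitely complete category is \emph{regular} if it has coequalizers of kernel pairs and its regular epimorphisms are stable under pullback. It is \emph{exact} if, in addition, every internal equivalence relation is effective, i.e.\ is a kernel pair. A pointed protomodular category is \emph{homological} if it is regular, and \emph{semi-abelian} if it is exact and has finite coproducts \cite{JMT,BB}. We shall use two standard facts: a monomorphism through which a regular epimorphism factors is invertible, and the abelian group objects of an exact category form an abelian category.

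\begin{lemma}\label{transfer}
Let $\mathbf C$ have finite limits and coequalizers, and let $F_i\colon\mathbf C\to\mathbf C_i$ be functors that preserve finite limits and coequalizers and jointly reflect isomorphisms. If every $\mathbf C_i$ is regular (respectively, exact), then so is $\mathbf C$.
\end{lemma}

\begin{proof}
A morphism $f$ is a regular epimorphism if and only if the comparison from the coequalizer of its kernel pair to its codomain is invertible. Hence $f$ is a regular epimorphism if and only if every $F_if$ is one, and pullback stability follows. In the same way, an equivalence relation is effective if and only if its comparison with the kernel pair of its coequalizer is invertible, and this can be tested after applying the $F_i$.
\end{proof}

\subsection{The category $\Hopf{R}$}

All coalgebras and Hopf algebras in this article are cocommutative. We write $\Delta(c)=c_1\ot c_2$ for the comultiplication, $\epsilon$ for the counit, and $H^+=\ker\epsilon$. The category $\Coalg{R}$ of cocommutative $R$-coalgebras is locally presentable, with product $\ot_R$ \cite{Barr,Porst}, and $\Hopf{R}$ is its category of internal groups. Consequently $\Hopf{R}$ is complete and cocomplete, its limits are computed in $\Coalg{R}$, it has the zero object $R$, and it is protomodular \cite{BB}. \emph{Thus $\Hopf{R}$ is homological if and only if it is regular, and semi-abelian if and only if it is exact.}

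The coequalizer of $u,v\colon K\to H$ is the quotient of $H$ by the two-sided ideal generated by $(u-v)(K)$, which is a Hopf ideal. In particular, regular epimorphisms are surjective, and extension of scalars preserves coequalizers.

For a coalgebra $C$ and an ideal $I$ of $R$, the module $\Hom_R(C,R/I)$ of linear forms is a commutative algebra under convolution. If two forms take values in ideals $J$ and $J'$, their product takes values in $JJ'$.

We denote by $G(H)$ the group of group-like elements of $H$ and by $L(H)$ its Lie algebra of primitive elements. For $n\geq1$ let $\bar\Delta_n\colon H\to (H^+)^{\ot n}$ be the iterated comultiplication followed by the projection $h\mapsto h-\epsilon(h)1$ in each factor. The kernels of the $\bar\Delta_n$ increase with $n$. We write $H^\circ$ for their union, and call $H$ \emph{connected} if $H^\circ=H$. Here are the results over a field that we rely on.

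\begin{theorem}[{\cite[Theorem 2.10]{GSV}}]\label{GSV}
The category $\Hopf{k}$ is semi-abelian for every field $k$.
\end{theorem}

\begin{theorem}[Cartier--Gabriel--Kostant--Milnor--Moore; {\cite[Theorems 8.1.5 and 13.0.1]{Sweedler}}]\label{CGK}
Let $B$ be a Hopf algebra over an algebraically closed field $k$. Then $B^\circ$ is a Hopf subalgebra, and multiplication is an isomorphism $B^\circ\rtimes k[G(B)]\to B$ of Hopf algebras. If $k$ has characteristic zero, then $B^\circ$ is the enveloping algebra $U(L(B))$.
\end{theorem}

Over an algebraically closed field of characteristic zero, it follows from this and the Poincar\'e--Birkhoff--Witt theorem that a morphism $f$ is surjective (respectively, bijective) if and only if both $G(f)$ and $L(f)$ are.

\subsection{Quotients of the base ring}

Let $I$ be an ideal of $R$ and $B$ a Hopf $R/I$-algebra. Define a Hopf $R$-algebra
\[
B^\natural=R1\oplus B^+
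\]
by keeping on $B^+$ the multiplication, the antipode and the map $\bar\Delta_2$ of $B$. For a Hopf $R$-algebra $H$ one has $(H/IH)^\natural=H/IH^+$. For any $R$-coalgebra $C$ there is a natural bijection
\begin{equation}\label{adjunction}
\Coalg{R}(C,B^\natural)\cong\Coalg{R/I}(C/IC,B),
\end{equation}
since both sides consist of the linear maps $\varphi\colon C\to B^+$ with $\bar\Delta_2\varphi=(\varphi\ot\varphi)\Delta$.

\begin{lemma}\label{quotient}
If $\Hopf{R}$ is regular, so is $\Hopf{R/I}$ for every ideal $I$.
\end{lemma}

\begin{proof}
The functor $B\mapsto B^\natural$ preserves limits by \eqref{adjunction}. It preserves coequalizers by their explicit description, and it reflects isomorphisms. Apply Lemma \ref{transfer}.
\end{proof}

For a non-trivial group $\Gamma$ put
\[
E_I(\Gamma)=\big((R/I)[\Gamma]\big)^\natural=R[\Gamma]/I\,R[\Gamma]^+ .
\]
By \eqref{adjunction}, a coalgebra morphism $C\to E_I(\Gamma)$ is the same as a family $(e_\gamma)_{\gamma\in\Gamma}$ of orthogonal idempotents of $\Hom_R(C,R/I)$ whose sum is pointwise finite and equal to the counit. When $\Gamma=\{1,g\}$ has order two we write simply $E_I$. In that case $\Coalg{R}(C,E_I)$ is the group of idempotents of $\Hom_R(C,R/I)$ under the Boolean sum $e\oplus e'=e+e'-2ee'$.

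\begin{lemma}\label{mono}
Let $J\subseteq I$ be ideals with $I/J$ nilpotent. The projection $E_J(\Gamma)\to E_I(\Gamma)$ is a monomorphism of coalgebras, and it is invertible only if $I=J$. In particular, if a regular epimorphism $P\to E_I(\Gamma)$ of Hopf algebras factors through $E_J(\Gamma)$ as a morphism of coalgebras, then $I=J$.
\end{lemma}

\begin{proof}
The kernel of $\Hom_R(C,R/J)\to\Hom_R(C,R/I)$ is a nilpotent ideal, and two idempotents of a commutative ring that agree modulo such an ideal are equal. So the projection is a monomorphism. The module $E_I(\Gamma)^+$ is free over $R/I$ of positive rank, which gives the second claim. Finally, a factorization of a morphism of internal groups through a monic morphism of internal groups is again a morphism of internal groups.
\end{proof}

\section{The rings over which the category $\Hopf{R}$ is homological}

\begin{definition}
A commutative ring $R$ \emph{satisfies condition} (D) if, for every maximal ideal $\m$, the ring $R_\m$ is a field or is isomorphic to $k[t]/(t^2)$ for a field $k$ of characteristic zero.
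\end{definition}

\begin{example}
A Noetherian ring satisfies (D) if and only if it is a finite product of rings of these two kinds. Every von Neumann regular ring satisfies (D). So does the trivial square-zero extension $A\oplus M$ of a von Neumann regular $\QQ$-algebra $A$ by a cyclic module $M$.
\end{example}

We prove that (D) implies regularity in \S\ref{dual} and \S\ref{global}, and the converse in \S\ref{obstructions}.

\subsection{Regularity over the dual numbers}\label{dual}

In this subsection $R=k[t]/(t^2)$, where $k$ has characteristic zero. Until Proposition \ref{dualregular} we also assume that $k$ is algebraically closed.

For an element $h$ of a Hopf algebra $H$ put $\delta h=\Delta h-h\ot1-1\ot h$. A \emph{symmetric cocycle} is a symmetric tensor $\omega\in H\ot H$ such that
\begin{equation}\label{cocycle}
(\Delta\ot\id)\omega+\omega\ot1=(\id\ot\Delta)\omega+1\ot\omega .
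\end{equation}
Every $\delta h$ is a symmetric cocycle. The following converse is a form of a classical fact on polynomial cocycles (compare \cite{Lazard}).

\begin{lemma}\label{coboundary}
Every symmetric cocycle $\omega$ of a Hopf $k$-algebra $B$ has the form $\delta u$.
\end{lemma}

\begin{proof}
By Theorem \ref{CGK}, $B$ is the direct sum of the subcoalgebras $B^\circ$ and $B'=\bigoplus_{g\neq1}B^\circ g$. Let $\pi$ be the projection onto $B'$, let $\theta=\epsilon\pi$, and let $v=(\id\ot\theta)\omega$. Applying $\id\ot\id\ot\theta$ to \eqref{cocycle} gives $\Delta v=(\id\ot\pi)\omega+1\ot v$. Hence $\omega-\delta v$ lies in $B\ot B^\circ$, and by symmetry in $B^\circ\ot B^\circ$. We may therefore assume that $B=B^\circ$.

As a coalgebra, $B$ is then the symmetric algebra of $L(B)$. So $\omega$ can be regarded as a symmetric polynomial function on $V\times V$, for a finite-dimensional vector space $V$, such that
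\[
\omega(x+y,z)+\omega(x,y)=\omega(x,y+z)+\omega(y,z).
\]
We may take $\omega$ homogeneous, of degree $n$. If $n=1$, this identity and symmetry force $\omega=0$. In general the operation $(x,\alpha)+(y,\beta)=(x+y,\alpha+\beta+\omega(x,y))$ on $V\times k$ is associative and commutative. Computing $(x,0)+(x,0)+(y,0)+(y,0)$ in two ways gives
\[
\omega(2x,2y)-2\omega(x,y)=\omega(x+y,x+y)-\omega(x,x)-\omega(y,y).
\]
For $n\neq1$ we can thus take $u(x)=\omega(x,x)/(2^n-2)$.
\end{proof}

For an $R$-module $M$ put
\[
M[t]=\{m\in M\mid tm=0\},\qquad M_0=M/tM,\qquad M_1=M/M[t]\cong tM .
\]
Every $R$-module is a direct sum of copies of $R$ and of $k$. It follows that $(M\ot_RM')_i=M_i\ot_kM_i'$ for $i=0,1$. A Hopf $R$-algebra $H$ therefore gives a surjection $H_0\to H_1$ of Hopf $k$-algebras, and for $w\in H^{\ot n}$,
\begin{equation}\label{star}
tw=0\quad\Longleftrightarrow\quad\text{the image of $w$ in $H_1^{\ot n}$ is zero.}
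\end{equation}
Our third invariant is the normal subgroup
\[
N(H)=\{g\in G(H)\mid t(g-1)=0\}.
\]

\begin{lemma}\label{structure}
Let $H$ be a Hopf $R$-algebra, and write $G=G(H)$, $L=L(H)$, $N=N(H)$.
\begin{enumerate}[(a)]
\item The canonical maps induce isomorphisms
\[
L/tL\cong L(H_0),\quad G/(1+tL)\cong G(H_0),\quad L/L[t]\cong L(H_1),\quad G/N\cong G(H_1).
\]
\item $H$ is spanned by the products $x_1\cdots x_ng$ with $n\geq0$, $x_i\in L$ and $g\in G$.
\item If $f\colon H\to Q$ is surjective, then $G(f)$ and $L(f)$ are surjective.
\item If $G(f)$, $L(f)$ and $N(f)$ are bijective, then $f$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h\in H$ lift a primitive element of $H_0$, so that $\delta h=tw$ for some $w\in H\ot H$. By \eqref{star}, the image of $w$ in $H_1\ot H_1$ is a symmetric cocycle. Lemma \ref{coboundary} gives $u\in H$ with $tw=t\,\delta u$, and then $h-tu$ is primitive.

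Now let $h$ lift a group-like element of $H_0$. Then $h$ is invertible, and we can write $\Delta h=(h\ot h)(1\ot1+tw)$. Coassociativity and cocommutativity say that $tw$ is a symmetric cocycle. As before, $tw=t\,\delta u$ for some $u$. The element $g=h(1-tu)$ satisfies $\Delta g=g\ot g$, and the invertible idempotent $\epsilon(g)$ equals $1$.

So $L\to L(H_0)$ and $G\to G(H_0)$ are surjective. Since $H_0\to H_1$ is surjective, so are $L\to L(H_1)$ and $G\to G(H_1)$, whose kernels are $L[t]$ and $N$ by definition. If $th$ is primitive, then by \eqref{star} the image of $h$ in $H_1$ is primitive. It therefore comes from some $x\in L$, and $th=tx$. Thus $L\cap tH=tL$. Finally, $1+th$ is group-like if and only if $th$ is primitive. This identifies the other two kernels.

(b) By (a) and Theorem \ref{CGK}, the span $H'$ of these products satisfies $H=H'+tH$. Since $t^2=0$, we get $H=H'$.

(c) The map $H_0\to Q_0$ is surjective on primitive and on group-like elements. By (a), $L(Q)=f(L)+tL(Q)$, whence $L(Q)=f(L)$. Then $G(Q)=f(G)(1+tL(Q))=f(G)$.

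(d) By (a) and Theorem \ref{CGK}, $f$ induces isomorphisms on $H_0$ and on $H_1\cong tH$. So $f$ is bijective.
\end{proof}

A surjective morphism need not be surjective on $N$, as the projection $R[\Gamma]\to E_{tR}(\Gamma)$ shows. The key point is that regular epimorphisms are.

\begin{lemma}\label{Nlift}
If $f\colon H\to Q$ is a regular epimorphism, then $N(f)$ is surjective.
\end{lemma}

\begin{proof}
Keep the notation $G,L,N$ of Lemma \ref{structure}, and let $\Gamma$ be the kernel of $G(f)$. Write $f$ as the coequalizer of $u,v\colon K\to H$. By Lemma \ref{structure}(b) applied to $K$, the linear kernel of $f$ is generated as an ideal by the elements $u(x)-v(x)$ with $x\in L(K)$ and $u(g)v(g)^{-1}-1$ with $g\in G(K)$. It is thus contained in the ideal $J$ generated by $L$ and $\Gamma-1$. Since $G$ normalizes $L$, this ideal is spanned by the elements
\begin{equation}\label{span}
x_1\cdots x_ng\quad(n\geq1,\ x_i\in L,\ g\in G),\qquad g(\gamma-1)g'\quad(g,g'\in G,\ \gamma\in\Gamma).
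\end{equation}

We construct a linear form on $H$ that vanishes on $J$. As a coalgebra, $H_1$ is the direct sum of the $H_1^\circ\bar g$ with $\bar g\in G/N$. Let $\bar e\colon H_1\to k$ be the counit on the summands with $\bar g\in\Gamma N/N$ and zero on the others; this form is idempotent. In a decomposition of $H$ into copies of $R$ and $k$, the copies of $k$ map to zero in $H_1$. So the composite $H\to H_1\to k$ lifts to a linear form $H\to R$. The kernel of $\Hom_R(H,R)\to\Hom_R(H,k)$ has square zero, so there is a lift $e\colon H\to R$ that is idempotent.

For $g\in G$ the scalar $e(g)$ is idempotent. Hence it is $1$ if $g\in\Gamma N$, and $0$ otherwise. Since $\Gamma$ is normal, $e$ vanishes on the elements of the second kind in \eqref{span}. For $y=x_1\cdots x_ng$ with $n\geq1$, expand $e(y)=(e\ot e)\Delta y$. By induction on $n$ only the two extreme terms survive, so $e(y)=2e(g)e(y)$. As $1-2e(g)=\pm1$, we get $e(y)=0$. Thus $e(J)=0$.

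Let $q\in N(Q)$. By Lemma \ref{structure}(c), $q=f(g)$ for some $g\in G$. Then $t(g-1)\in J$, so $t(e(g)-1)=0$. This forces $e(g)=1$, that is, $g\in\Gamma N$. Hence $q\in f(N)$.
\end{proof}

A coalgebra will be called \emph{finite} if it is finitely generated as a module.

\begin{proposition}\label{dualregular}
Let $k$ be any field of characteristic zero and $R=k[t]/(t^2)$.
\begin{enumerate}[(a)]
\item A morphism $f$ of Hopf $R$-algebras is invertible if $\Coalg{R}(D,f)$ is bijective for every finite coalgebra $D$.
\item The category $\Hopf{R}$ is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar k$ be an algebraic closure of $k$, and let $\bar G(H)$, $\bar L(H)$, $\bar N(H)$ be the three invariants of $H\ot_k\bar k$. By Lemma \ref{structure}(d), these functors jointly reflect isomorphisms. They can be described as follows. For a finite extension $k'$ of $k$ let $D=R\ot_k(k')^*$ be the dual coalgebra, so that $\Hom_R(D,H)=H\ot_kk'$. The group-like elements of $H\ot_kk'$ are the coalgebra morphisms $D\to H$. Those that satisfy $t(g-1)=0$ are the coalgebra morphisms
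\[
(R1\oplus D)\big/\{t(d-\epsilon(d)1)\mid d\in D\}\longrightarrow H
\]
that send $1$ to $1$. Letting $k'$ vary gives $\bar G(H)$ and $\bar N(H)$ as directed unions. Also $\bar L(H)=L(H)\ot_k\bar k$, and $L(H)$ is the set of coalgebra morphisms $R1\oplus Rx\to H$, with $x$ primitive, that send $1$ to $1$. This description proves (a). It also shows that $\bar G$, $\bar L$ and $\bar N$ preserve finite limits.

Call $f$ a \emph{cover} if $\bar G(f)$, $\bar L(f)$ and $\bar N(f)$ are surjective. Covers are stable under pullback, so for (b) it suffices to show that they are the regular epimorphisms. A regular epimorphism remains one after extension of scalars, so it is a cover by Lemmas \ref{structure}(c) and \ref{Nlift}. Conversely, let $f$ be a cover, and write $f=mq$, where $q$ is the coequalizer of the kernel pair of $f$. Let $F$ be one of $\bar G,\bar L,\bar N$. Both $Fq$ and $Fm$ are surjective. Since $F$ preserves the kernel pair, two elements with the same image under $Ff$ have the same image under $Fq$. Hence $Fm$ is bijective, and $m$ is invertible.
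\end{proof}

\subsection{From the localizations to the ring}\label{global}

Suppose that every prime ideal of $R$ is maximal, as is the case under (D). Then a power of any element generates the same ideal as some idempotent. Consequently $R_\m$ is the filtered colimit of the rings $eR$, where $e$ runs over the idempotents outside $\m$. In particular, $R_\m$ is a quotient of $R$.

\begin{proposition}\label{stalks}
Let $R$ satisfy \textup{(D)}. The functors $\Hopf{R}\to\Hopf{R_\m}$, $H\mapsto H_\m$, preserve finite limits and coequalizers, and they jointly reflect isomorphisms.
\end{proposition}

\begin{proof}
Only the preservation of finite limits needs an argument. Let $D$ be a finite $R_\m$-coalgebra. As $R_\m$ is Artinian, $D$ is a finitely presented module. So its presentation, its structure maps and the coalgebra axioms all descend to some $e_0R$ with $e_0\notin\m$. We obtain an $e_0R$-coalgebra $D'$, finitely presented as a module, with $D'_\m\cong D$. For each idempotent $e\in e_0R$ outside $\m$, the summand $eD'$ is an $R$-coalgebra whose counit takes values in $eR\subseteq R$. Finite presentation gives, naturally in the $R$-coalgebra $C$,
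\[
\Coalg{R_\m}(D,C_\m)\cong\varinjlim_e\Coalg{R}(eD',C).
\]
The colimit is filtered, so this functor of $C$ preserves finite limits.

For a finite diagram $(H_i)$ in $\Hopf{R}$, the comparison $(\varprojlim H_i)_\m\to\varprojlim\,(H_i)_\m$ therefore induces a bijection on $\Coalg{R_\m}(D,-)$ for every finite $D$. If $R_\m$ is a ring of dual numbers, the comparison is invertible by Proposition \ref{dualregular}(a). If $R_\m$ is a field, the same conclusion holds because every coalgebra is the directed union of its finite-dimensional subcoalgebras \cite{Sweedler}.
\end{proof}

\subsection{Obstructions to regularity}\label{obstructions}

Limits of coalgebras over a general ring are hard to compute. In the next three lemmas we never compute the pullback $P$: we use only its two projections, and the fact that one of them is a regular epimorphism. Linear forms are transported to $P$ along the projections without change of notation. The variables $x$ and $y$ are primitive.

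\begin{lemma}\label{charp}
Suppose that $\Hopf{R}$ is regular, and let $p$ be a prime number. Then
\begin{enumerate}[(a)]
\item $R/pR$ is von Neumann regular;
\item $pR=p^2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{quotient} we may assume that $pR=0$. For $a\in R$ let $D_a$ be the dual of the commutative Hopf algebra $R[s]/(s^p-as)$, where $s$ is primitive; it is free of rank $p$. Evaluation at $s$ is a surjective form $s_a\colon D_a\to R$ with $s_a^p=as_a$. We have $D_0\cong R[x]/(x^p)$, and the projection
\[
D_0\longrightarrow Q=D_0/aD_0^+=(D_0/aD_0)^\natural
\]
is the cokernel of the endomorphism $x\mapsto ax$. The isomorphism $D_a/aD_a\cong D_0/aD_0$, which identifies $s_a$ with $s_0$, gives a morphism $D_a\to Q$. Let $P=D_0\times_QD_a$. On $P$ the form $s_a-s_0$ takes values in $aR$, so
\[
as_a=s_a^p-s_0^p=(s_a-s_0)^p
\]
takes values in $a^pR$. By regularity $P\to D_a$ is surjective, so $s_a$ takes the value $1$ on $P$. Hence $a\in a^pR\subseteq a^2R$.

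(b) We may assume that $p^2R=0$, and must show that $pR=0$. The projection $R[x]\to Q=R[x]/(px)$ is the cokernel of $x\mapsto px$. The element $x^p$ is primitive in $Q$, so $y\mapsto x^p$ defines a morphism $R[y]\to Q$. Let $P=R[x]\times_QR[y]$. Denote by $\lambda_n$ the form ``coefficient of $x^n$'' and by $\mu$ the form ``coefficient of $y$''. Then $\lambda_1^p=p!\,\lambda_p$. On $P$ the forms $\lambda_1$ and $\lambda_p-\mu$ take values in $pR$, so
\[
p!\,\mu=p!\,\lambda_p=\lambda_1^p=0 .
\]
By regularity $\mu$ takes the value $1$ on $P$. Since $(p-1)!$ is invertible in $R$, we get $pR=0$.
\end{proof}

\begin{lemma}\label{square}
If $R$ is a $\QQ$-algebra and $\Hopf{R}$ is regular, then $a^2\in a^3R$ for every $a\in R$.
\end{lemma}

\begin{proof}
We may assume that $a^3=0$, and must show that $a^2=0$. The projection $R[x]\to Q=R[x]/(a^2x)$ is the cokernel of $x\mapsto a^2x$. In $Q$ the element $1+ax$ is group-like and $a\cdot ax=0$. So, writing $\ZZ$ multiplicatively with generator $g$, we have a morphism
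\[
E_{aR}(\ZZ)\longrightarrow Q,\qquad g^n\longmapsto 1+nax .
\]
Let $P=R[x]\times_QE_{aR}(\ZZ)$. Its projection $\psi\colon P\to E_{aR}(\ZZ)$ is a regular epimorphism, and corresponds to a family $(\bar e_n)_{n\in\ZZ}$ of orthogonal idempotents of $\Hom_R(P,R/aR)$. Put $I=aR\cap\Ann(a)$, and note that $a^2\in I$. We shall lift the $\bar e_n$ modulo $I$.

Let $\bar\nu=\sum_n n\bar e_n\colon P\to R/aR$, and let $\lambda\colon P\to R$ be the coefficient of $x$. Commutativity of the pullback square gives $\lambda\equiv a\bar\nu$ modulo $a^2R$. Hence for each $c\in P$ there is an $r\in R$ that lifts $\bar\nu(c)$ and satisfies $ar=\lambda(c)$. This $r$ is unique modulo $I$. We obtain a linear form $\nu\colon P\to R/I$ that lifts $\bar\nu$.

On the $R/I$-coalgebra $C=P/IP$ consider the operator $T(c)=c_1\nu(c_2)$. It satisfies
\begin{equation}\label{colinear}
\Delta T=(T\ot\id)\Delta=(\id\ot T)\Delta .
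\end{equation}
The projections $c\mapsto c_1\bar e_n(c_2)$ decompose $C/aC$ as a direct sum $\bigoplus_n\bar C_n$, and $T$ acts on $\bar C_n$ as multiplication by $n$. Since $a^2C=0$, each element of $C$ is killed by a product of operators $T-n$ with $n\in\ZZ$. As $C$ is a $\QQ$-vector space, it is the direct sum of the generalized eigenspaces $C_n$ of $T$, which are submodules, and $C_n$ maps into $\bar C_n$. By \eqref{colinear}, $\Delta(C_n)\subseteq C_n\ot C_n$. The forms $e_n$, equal to $\epsilon$ on $C_n$ and to zero on the other summands, are thus orthogonal idempotents. They lift the $\bar e_n$, and their sum is pointwise finite and equal to $\epsilon$.

So $\psi$ factors through $E_I(\ZZ)$ as a morphism of coalgebras. Lemma \ref{mono} gives $I=aR$, which means that $a^2=0$.
\end{proof}

\begin{lemma}\label{embedding}
Let $R$ be a local $\QQ$-algebra whose maximal ideal satisfies $\m^2=0$. If $\Hopf{R}$ is regular, then $\dim_{R/\m}\m\leq1$.
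\end{lemma}

\begin{proof}
Otherwise we may pass to a quotient in which $\m$ has a basis $a,b$. Put $c=a+b$, so that any two of $a,b,c$ generate $\m$. Let
\[
H=E_{aR}\ot E_{bR}\ot E_{cR},
\]
with group-like generators $g_1,g_2,g_3$. Let $Q=H/(g_1g_2g_3-1)$; the projection $H\to Q$ is the cokernel of the morphism $E_0\to H$ given by $g\mapsto g_1g_2g_3$. As an algebra, $Q$ is a product of four quotients of $R$, indexed by the sign characters $\chi$ with $\chi(g_1g_2g_3)=1$. A non-trivial such $\chi$ equals $-1$ on two of the $g_i$, so its factor is killed by $\m$. Hence $\m(g_3-1)=0$ in $Q$, and $g\mapsto g_3$ defines a morphism $j\colon E_\m\to Q$. There are also morphisms $r,r'\colon Q\to E_\m$ that send $(g_1,g_2,g_3)$ to $(g,g,1)$ and to $(g,1,g)$, respectively. The composite $rj$ is zero and $r'j$ is the identity.

Let $P=H\times_QE_\m$. Its projection $\psi\colon P\to E_\m$ is a regular epimorphism. Its projection to $H$ is given by idempotent forms $e_1,e_2,e_3$ on $P$, with values in $R/aR$, $R/bR$, $R/cR$. Denote reduction modulo $\m$ by a bar. Composing the pullback square with $r$ and with $r'$ gives
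\[
\bar e_1\oplus\bar e_2=0,\qquad \bar e_1\oplus\bar e_3=\psi .
\]
Thus $\bar e_1=\bar e_2$. Since $R=R/aR\times_{R/\m}R/bR$, the forms $e_1$ and $e_2$ glue to an idempotent form $e\colon P\to R$. Then $(e\bmod cR)\oplus e_3$ is an idempotent of $\Hom_R(P,R/cR)$ that lifts $\psi$. Lemma \ref{mono} gives $cR=\m$, a contradiction.
\end{proof}

\begin{theorem}\label{homological}
For a commutative ring $R$, the category $\Hopf{R}$ is homological if and only if $R$ satisfies condition \textup{(D)}.
\end{theorem}

\begin{proof}
If $R$ satisfies (D), every $\Hopf{R_\m}$ is regular, by Theorem \ref{GSV} and Proposition \ref{dualregular}. So $\Hopf{R}$ is regular by Proposition \ref{stalks} and Lemma \ref{transfer}.

Conversely, suppose that $\Hopf{R}$ is regular. Let $\m$ be a maximal ideal containing a prime number $p$. By Lemma \ref{charp}(b), $pR_\m=0$. So $R_\m$ is a localization of $R/pR$, and it is a field by Lemma \ref{charp}(a). By Lemma \ref{quotient}, the same holds in every quotient of $R$.

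Let $A$ be a quotient of $R$ that is a domain. If some maximal ideal of $A$ contains a prime number, then the localization there is a field, so that ideal is zero and $A$ is a field. Otherwise $A$ is a $\QQ$-algebra, and it is a field by Lemma \ref{square}. Thus every prime ideal of $R$ is maximal. Each $R_\m$ is then a quotient of $R$, and $\Hopf{R_\m}$ is regular.

It remains to consider an $R_\m$ of residue characteristic zero. It is a $\QQ$-algebra, and Lemma \ref{square} shows that $a^2=0$ for every $a$ in its maximal ideal. Since $2ab=(a+b)^2-a^2-b^2$, that ideal has square zero, and it is principal by Lemma \ref{embedding}. By Cohen's theorem $R_\m$ has a coefficient field $k$. So it is $k$ or $k[t]/(t^2)$.
\end{proof}

\section{A torsion theory in the category $\Hopf{R}$}

A \emph{torsion theory} in a homological category \cite{BG} is a pair $(\mathbf T,\mathbf F)$ of full replete subcategories with two properties: all morphisms from an object of $\mathbf T$ to an object of $\mathbf F$ are zero, and each object is the middle term of a short exact sequence with kernel in $\mathbf T$ and quotient in $\mathbf F$. It is \emph{hereditary} if $\mathbf T$ is closed under subobjects.

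Let $\mathbf T$ consist of the connected Hopf $R$-algebras, and $\mathbf F$ of those with $L(H)=0$. Over an algebraically closed field of characteristic zero these are the enveloping algebras and the group algebras, by Theorem \ref{CGK}, so that $(\mathbf T,\mathbf F)$ is the torsion theory of \cite{GKV}.

\begin{theorem}\label{torsion}
Whenever $\Hopf{R}$ is homological, $(\mathbf T,\mathbf F)$ is a torsion theory in it. This torsion theory is hereditary if and only if $R$ is von Neumann regular.
\end{theorem}

\begin{proof}
By Theorem \ref{homological}, $R$ satisfies (D). For a Hopf algebra $H$ let $Q$ be the quotient of $H$ by the ideal generated by $H^\circ\cap H^+$. We claim the following.
\begin{enumerate}[(1)]
\item $H^\circ$ is a pure submodule of $H$ and a Hopf subalgebra.
\item $L(Q)=0$.
\item If $\varphi\colon K\to H$ has zero composite with $H\to Q$, then $\varphi(K)\subseteq H^\circ$.
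\item If $L(H)=0$, then $H^\circ=R1$.
\end{enumerate}
By purity, the maps $(H^\circ)^{\ot n}\to H^{\ot n}$ are injective. So (1)--(3) show that $H^\circ\to H\to Q$ is a short exact sequence with $H^\circ\in\mathbf T$ and $Q\in\mathbf F$. Every morphism $K\to H$ sends $K^\circ$ into $H^\circ$, so (4) shows that morphisms from $\mathbf T$ to $\mathbf F$ are zero.

The formation of $H^\circ$, $L(H)$ and $Q$ commutes with flat extension of scalars. The four claims may thus be checked after localizing at each maximal ideal and passing to the algebraic closure of the coefficient field. So let $k$ be algebraically closed.

If $R=k$, then (1)--(3) follow from Theorem \ref{CGK}, with $Q=k[G(H)]$. For (4), observe that $\bar\Delta_{n+1}h=0$ implies $\bar\Delta_nh\in L(H)^{\ot n}$.

If $R=k[t]/(t^2)$, with $k$ of characteristic zero, let $U\subseteq H^\circ$ be the subalgebra generated by $L=L(H)$. By Lemma \ref{structure}(a), $U$ maps onto $H_0^\circ$ and onto $H_1^\circ$. If $th\in H^\circ$, then by \eqref{star} the image of $h$ in $H_1$ lies in $H_1^\circ$, so $th\in tU$. Hence $H^\circ\cap tH=tU$. Since $H^\circ\subseteq U+tH$, we get $H^\circ=U$ and $U\cap tH=tU$. The last equality is purity over this ring, so (1) and (4) hold. Claim (2) follows from Lemma \ref{structure}(c). For (3), note that $Q_0=k[G(H_0)]$. Lemma \ref{structure}(a) then gives $\varphi(G(K))\subseteq1+tL\subseteq U$. Also $\varphi(L(K))\subseteq U$, and Lemma \ref{structure}(b) gives $\varphi(K)\subseteq U$.

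Now let $R$ be von Neumann regular, and let $K\to H$ be a monomorphism with $H$ connected. To show that $K$ is connected we may assume, by Proposition \ref{stalks}, that $R$ is a field $k$. For every finite extension $k'$ of $k$, the set $G(K\ot_kk')=\Coalg{k}((k')^*,K)$ injects into $G(H\ot_kk')=\{1\}$. So $K\ot_k\bar k$ has a single group-like element, and it is connected by Theorem \ref{CGK}. Hence $K$ is connected.

If $R$ is not von Neumann regular, it has a quotient $S=k[t]/(t^2)$ with $k$ of characteristic zero. Consider
\[
S[\ZZ]\longrightarrow S[x],\qquad g^n\longmapsto1+ntx .
\]
This morphism is injective on $\bar G$, on $\bar N$ and on $\bar L$, since $\bar G(S[\ZZ])=\ZZ$ and $\bar L(S[\ZZ])=0$. These functors preserve kernel pairs and jointly reflect isomorphisms, so it is a monomorphism. Its codomain is connected and its domain is not. The functor $(-)^\natural$ preserves monomorphisms and leaves $H^+$ and the maps $\bar\Delta_n$ on it unchanged. It therefore yields a subobject of a connected Hopf $R$-algebra that is not connected.
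\end{proof}

\section{The rings over which the category $\Hopf{R}$ is semi-abelian}

We finally turn to equivalence relations. The implication (i)$\Rightarrow$(ii) below is due to Forsman \cite{ForsmanUlmer}; we include its short deduction from the previous results.

\begin{theorem}\label{semiabelian}
For a commutative ring $R$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $R$ is von Neumann regular;
\item $\Hopf{R}$ is semi-abelian;
\item every equivalence relation in $\Hopf{R}$ is effective;
\item the category of commutative and cocommutative Hopf $R$-algebras is abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, every $R_\m$ is a field, and (ii) follows from Theorem \ref{GSV}, Proposition \ref{stalks} and Lemma \ref{transfer}. Condition (ii) contains (iii). It also implies (iv), because the category in (iv) is that of the abelian group objects of $\Hopf{R}$.

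For the converses let $a\in R$, and consider the projection
\[
q\colon B=E_{a^2R}\longrightarrow A=E_{aR}
\]
between commutative and cocommutative Hopf algebras. It is surjective, hence an epimorphism, and it is a monomorphism by Lemma \ref{mono}. By the same lemma, it suffices to show that $q$ is invertible in order to conclude that $a\in a^2R$. Under (iv) this is immediate.

Assume (iii). Since $q$ is a monomorphism of abelian group objects, the morphism
\[
A\times B\longrightarrow A\times A,\qquad(\alpha,\beta)\longmapsto(\alpha,\alpha\, q(\beta)),
\]
written in terms of generalized elements, is an equivalence relation on $A$. Its coequalizer is the cokernel of $q$, which is the zero object. As the relation is effective, the displayed morphism is invertible. Passing to the kernels of the first projections shows that $q$ is invertible.
\end{proof}

Together with Theorem \ref{homological}, this shows that $\Hopf{R}$ is homological without being exact precisely when $R$ satisfies (D) and is not reduced.

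Theorem \ref{semiabelian} also has a consequence for the dual situation. Affine group schemes over a field form a semi-abelian category by \cite{ForsmanAffine}, where an extension to von Neumann regular rings is proposed. No further extension is possible.

\begin{corollary}
If the category of all affine group schemes over a commutative ring $R$ is exact, then $R$ is von Neumann regular.
\end{corollary}

\begin{proof}
Its abelian group objects then form an abelian category. This is the opposite of the category in Theorem \ref{semiabelian}(iv).
\end{proof}

\end{document}
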